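\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\EndProof}{\nolinebreak\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\large\bf Cohomology ring automorphisms and diffeomorphisms\\
of Hilbert schemes of points on a $K3$ surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
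\end{center}

{\small
{\bf Abstract:}
Let $X$ be a hyperk\"ahler manifold deformation equivalent to the Hilbert
scheme of $n\geq 2$ points on a $K3$ surface. Markman computed its monodromy
group $Mon(X)$. We compute the group of all graded automorphisms of the ring
$H^*(X,\Z)$. It is $Mon(X)\times\{1,D\}$, where $D$ acts on $H^{2i}$ by
$(-1)^i$ (Theorem \ref{thm-ring}).

Our second result is that for $n=3$ the automorphism $D$ is induced by a
diffeomorphism (Theorem \ref{thm-diffeo}). Thus Donaldson's theorem, that the
diffeomorphisms of a $K3$ surface act by monodromy operators, does not extend
to hyperk\"ahler manifolds of higher dimension.
}

{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{The main results}

Let $S$ be a projective $K3$ surface and $S^{[n]}$, $n\geq 2$, its Hilbert
scheme of $n$ points. A compact K\"ahler manifold $X$ is of
{\em $K3^{[n]}$-type} if it is deformation equivalent to $S^{[n]}$. Parallel
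transport around loops in families of such manifolds generates the
{\em monodromy group} $Mon(X)\subset GL[H^*(X,\Z)]$.

The Beauville--Bogomolov form on $H^2(X,\Z)$ has signature $(3,20)$. An
isometry is {\em orientation preserving} if it preserves the orientation of
the positive definite $3$-planes. Let $\W$ be the group of orientation
preserving isometries which act by $\pm1$ on the discriminant group. Markman
proved that the image of $Mon(X)$ in $GL[H^2(X,\Z)]$ is $\W$
(\cite{M3}, Theorem 1.2 and Lemma 4.2). He conjectured that $Mon(X)\to\W$ is
injective, and proved it for $n\equiv0,1$ modulo $4$ and for $n\leq3$. The
conjecture now follows from Verbitsky's Torelli theorem \cite{V2}; see
\cite{M3}, Proposition 1.9, and \cite{M5}, Lemma 2.1.

These results concern operators which come from holomorphic families. We remove
that hypothesis. Let $\Aut H^*(X,\Z)$ be the group of all graded ring
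automorphisms. Its elements are not required to preserve the Hodge structure or
the Chern classes. The odd cohomology of $X$ vanishes, so this group contains
a central involution $D$ acting on $H^{2i}$ by $(-1)^i$. The involution $D$
reverses the orientation of positive $3$-planes, and so is not in $Mon(X)$.

\begin{thm}\label{thm-ring}
For every $X$ of $K3^{[n]}$-type, $n\geq2$,
\[
\Aut H^*(X,\Z)\ =\ Mon(X)\times\{1,D\}.
\]
Restriction to $H^2(X,\Z)$ maps this group isomorphically onto
$\W\times\{\pm1\}$.
\end{thm}

The Theorem is proven in section \ref{sec-ring}, without the Torelli theorem.

Monodromy operators are induced by diffeomorphisms. Theorem \ref{thm-ring}
therefore leaves two possibilities for the image of the diffeomorphism group,
according to whether it contains $D$. For a $K3$ surface it does not:
Donaldson proved that diffeomorphisms preserve the orientation of positive
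$3$-planes \cite{Do}, so that they act by monodromy operators \cite{Bo}. The
natural extension of this statement to $K3^{[n]}$-type is false.

\begin{thm}\label{thm-diffeo}
Let $X$ be of $K3^{[3]}$-type. There is a diffeomorphism of $X$ which acts on
$H^*(X,\Z)$ as $D$. Consequently, every graded automorphism of the ring
$H^*(X,\Z)$, and every isometry of $H^2(X,\Z)$, is induced by a
diffeomorphism, and $Mon(X)$ has index $2$ in the image of the diffeomorphism
group.
\end{thm}

The Theorem is proven in sections \ref{sec-relations} and \ref{sec-bordism}.
The proof uses the explicit relations in the cohomology of $S^{[3]}$. We do
not decide which of the two possibilities occurs for $n\neq3$.

\subsection{The cohomology ring and the Torelli question}

The weight $2$ Hodge structure does not determine the bimeromorphic class of
$X$ in general (\cite{M3}, section 4.2). Together with the cup product it
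does.

\begin{cor}
Two manifolds $X_1$, $X_2$ of $K3^{[n]}$-type are bimeromorphic, if and only
if there is a graded ring isomorphism $f:H^*(X_1,\Z)\to H^*(X_2,\Z)$ taking
$H^{2,0}(X_1)$ to $H^{2,0}(X_2)$.
\end{cor}

\Proof By Theorem \ref{thm-ring}, for any graded ring isomorphism $f$, one of
$f$ and $Df$ is a parallel-transport operator. The statement thus reduces to
the Torelli theorem in the form of \cite{M4}, Theorem 1.3.
\EndProof

In the opposite direction, pull back the complex structure of $S^{[3]}$ by the
diffeomorphism of Theorem \ref{thm-diffeo}. We get two hyperk\"ahler complex
structures on one smooth manifold, with the same Hodge decomposition and the
same Chern classes, but with opposite K\"ahler cones.

\subsection{The method}

The action of a ring automorphism on $H^2$ and $H^4$ is controlled by the
integral constraints of \cite{M3}, which turn out not to require a family. The
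new step in Theorem \ref{thm-ring} is that the Looijenga--Lunts--Verbitsky
algebra and cup product with $H^4$ together act irreducibly on $H^*(X,\Q)$.
This replaces the degree by degree induction of \cite{M3}, which stops in
degree $n+2$. The finiteness of the group of automorphisms acting trivially on
$H^2$ goes back to Verbitsky \cite{V2}.

For Theorem \ref{thm-diffeo} we use Kreck's modified surgery \cite{Kr}, in a
form due to Nagy \cite{Nag}. Modified surgery was applied to Torelli groups of
hyperk\"ahler manifolds by Kreck and Su \cite{KS}. It reduces the Theorem to
the vanishing of one element $o$ of a twisted string bordism group. We do not
compute that group. Instead we use that $o$ can be expressed through the
reflection in {\em any} class of square $2$ in $H^2(S,\Z)$, while the
cohomology groups involved have polynomial degree at most $7$ in $H^2(S,\Z)$.
This is a use of the cross-effects of Eilenberg and Mac~Lane \cite{EM}. It
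disposes of the odd primes. At the prime $2$ it is combined with a calculation
of $Sq^2$ on the relations of degree six.

The paper is organized as follows. Section \ref{sec-previous} collects known
results. Section \ref{sec-ring} treats ring automorphisms. Section
\ref{sec-relations} determines the relations of degree six for $S^{[3]}$, and
section \ref{sec-bordism} contains the bordism argument.

\subsection{Notation}

It suffices to prove both theorems for $X=S^{[n]}$. Set $\Lambda:=H^2(S,\Z)$.
Then $H^2(X,\Z)=\Lambda\oplus\Z\delta$, with $(\delta,\delta)=2-2n$. Set
$V:=H^2(X,\Q)$.

The topological $K$-group $K(S)$ carries the unimodular Mukai pairing. Let
$pt$ be the class of a point and $v:=1-n\cdot pt$. For $\alpha\in K(S)$, the
tautological class $\alpha^{[n]}\in K(X)$ is the push-forward to $X$ of the
product of $\alpha$ with the structure sheaf of the universal subscheme. We
identify $x\in\Lambda$ with the element of $K(S)$ with Chern character $x$,
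and set $u_x:=x^{[n]}$ and $u_{pt}:=pt^{[n]}$. These classes have rank zero,
and $c_1(u_x)=x$, $c_1(u_{pt})=0$, $c_1(\OO^{[n]})=-\delta$.

\section{Summary of previous results}\label{sec-previous}

\noindent
{\bf (A)} The ring $H^*(X,\Z)$ is torsion free, vanishes in odd degrees, and
is generated by the Chern classes of $\OO^{[n]}$, $u_{pt}$, and the $u_x$
\cite{M1}.

\smallskip\noindent
{\bf (B)} The Lefschetz $\mathfrak{sl}_2$-triples of classes in $V$ generate a
semisimple Lie algebra $\g\subset\End H^*(X,\Q)$. The derived algebra of its
degree zero part is $\so(V)$, and acts by derivations. The subring generated
by $V$ is an irreducible $\g$-module of multiplicity one \cite{LL,V1}.

\smallskip\noindent
{\bf (C)} For $\alpha\in K(S)$ set
\[
\kappa(\alpha):=ch\big(\alpha^{[n]}-\chi(\alpha)\big)\,
\exp\big(\delta/(2n-2)\big),
\]
with component $\kappa_i(\alpha)$ in $H^{2i}(X,\Q)$. Then
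$\kappa_1:v^\perp\to H^2(X,\Z)$ is an isometry, by which we identify the two
lattices. The map $\kappa:\Q v\oplus V\to H^*(X,\Q)$ is $\so(V)$-equivariant
(\cite{M2}; see \cite{M3}, Theorems 2.3 and 3.4(3) and Proposition 3.7).

\smallskip\noindent
{\bf (D)} Set $Q^4:=H^4(X,\Z)/\Sym^2H^2(X,\Z)$. The map $K(S)\to Q^4$,
$\alpha\mapsto c_2(\alpha^{[n]})$, is a surjective homomorphism, and an
isomorphism if $n\geq4$. The rank of $Q^4$ is $0$ for $n=2$ and $23$ for $n=3$
(\cite{M3}, Lemma 2.5 and Proposition 2.6). Rationally this map is induced by
$-\kappa_2$, so it is $\so(V)$-equivariant.

\smallskip\noindent
{\bf (E)} The image of $Mon(X)$ in $GL(V)$ is $\W$. An orientation preserving
isometry of $v^\perp$ belongs to $\W$, if and only if it extends to an
isometry of $K(S)$. For $n\leq3$ it always does (\cite{M3}, Theorem 1.2 and
Lemmas 4.1 and 4.2).

\section{Automorphisms of the cohomology ring}\label{sec-ring}

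\subsection{An irreducible representation}

\begin{prop}\label{prop-schur}
A linear endomorphism $f$ of $H^*(X,\Q)$, which commutes with $\g$ and with
cup product by every class in $H^4(X,\Q)$, is a scalar.
\end{prop}

\Proof Set $H:=H^*(S,\Q)$. By Nakajima's theorem \cite{Nak}, the vector space
$H^*(X,\Q)$ is the weight $n$ part of the polynomial algebra on symbols
$q_k(\alpha)$, $k\geq1$, linear in $\alpha\in H$. Here $q_k(\alpha)$ has
weight $k$ and degree $2k-2+\deg\alpha$. Thus
\[
H^*(X,\Q)=\bigoplus_\nu H_\nu,\qquad H_\nu=\bigotimes_k\Sym^{m_k}H,
\]
where $\nu=(1^{m_1}2^{m_2}\cdots)$ runs over the partitions of $n$. Let
$(A_k)_k\in\mathfrak{sl}(H)^{\oplus n}$ act by the derivation
$q_k(\alpha)\mapsto q_k(A_k\alpha)$. The $H_\nu$ are absolutely irreducible
and pairwise non-isomorphic modules.

For $\alpha\in H$ of positive degree, let $E_\alpha\in\mathfrak{sl}(H)$ be
multiplication by $\alpha$. The class $\sum_ipr_i^*\alpha$ on the symmetric
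product pulls back to $X$. Cup product with it is the operator
$(kE_\alpha)_k$, because $q_k$ adds a point of multiplicity $k$. For
$x\in\Lambda$ with $(x,x)\neq0$, let $F_x$ be the dual Lefschetz operator of
$E_x$ on $H$. The operators $(kE_x)_k$ and $(k^{-1}F_x)_k$ form an
$\mathfrak{sl}_2$-triple with the grading operator of $X$, so both lie in $\g$
(compare \cite{Ob}). Hence $f$ commutes with the Lie algebra $\mathfrak a$
generated by the elements
\[
(kE_x)_k,\qquad(k^{-1}F_x)_k,\qquad(kE_{pt})_k.
\]

We claim that $\mathfrak a=\mathfrak{sl}(H)^{\oplus n}$. Conjugate the $k$-th
summand by the operator acting as $k^{-j}$ on $H^{2j}(S)$. The generators
become $(E_x)_k$, $(F_x)_k$, and $(k^{-1}E_{pt})_k$. Those of the first two
kinds generate the diagonal copy of $\so(H)$, taken with respect to the Mukai
pairing \cite{LL}. Write $\mathfrak{sl}(H)=\so(H)\oplus\mathfrak p$, where
$\mathfrak p$ is the irreducible $\so(H)$-module of traceless self-adjoint
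operators. Then $E_{pt}\in\mathfrak p$ and
$[\mathfrak p,\mathfrak p]=\so(H)$. Taking brackets, we obtain $(k^{-j}A)_k$
for all odd $j>0$ and $A\in\mathfrak p$, and for all even $j\geq0$ and
$A\in\so(H)$. The numbers $k^{-2}$ are distinct, and the claim follows from
the Vandermonde determinant.

So $f$ acts on each $H_\nu$ by a scalar $a_\nu$. It also commutes with cup
product by $\delta$. Lehn's formula (\cite{Le}, Theorem 3.10) states that
\[
[[\delta,q_i(\alpha)],q_j(\alpha')]=\pm ij\,q_{i+j}(\alpha\alpha')
\qquad(i,j>0).
\]
Hence the part of $\delta$ which lowers the number of factors of a monomial is
the second order operator replacing $q_i(\alpha)q_j(\alpha')$ by
$\pm ij\,q_{i+j}(\alpha\alpha')$. Apply it to a monomial in the $q_k(1)$. We
see that $\delta$ has a non-zero component $H_\nu\to H_{\nu'}$, whenever
$\nu'$ is obtained by joining two parts of $\nu$. Thus all the $a_\nu$ are
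equal.
\EndProof

\subsection{Proof of Theorem \ref{thm-ring}}

Let $f\in\Aut H^*(X,\Z)$ and let $f_2$ be its restriction to $H^2$. By the
Fujiki relation $f_2$ preserves the Beauville--Bogomolov form up to sign, and
the signature forces it to be an isometry. Conjugation by $f$ permutes the
Lefschetz triples. So $f$ normalizes $\g$, and acts on $\so(V)$ as conjugation
by $f_2$. The first two steps below adapt arguments of \cite{M3}.

{\bf Step I:} {\em One of $\pm f_2$ belongs to $\W$.} By (E) we may assume
$n\geq4$. Then $f$ acts on $Q^4\cong K(S)$. By (D) and Schur's Lemma it acts
on $v^\perp$ as $af_2$ and on $v$ as $b$, for some scalars $a$, $b$. Both are
$\pm1$, since $f$ is an automorphism of the group $Q^4$. Thus $af$ is an
isometry of $K(S)$ extending $f_2$, and (E) applies.

After composing $f$ with a monodromy operator, and possibly with $D$, we may
assume that $f_2=1$. Both statements of the Theorem follow, once we show that
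this implies $f=1$. Note that $f$ now commutes with $\g$.

{\bf Step II:} {\em $f$ is the identity on $H^4$.} This is clear for $n=2$, so
let $n\geq3$. The subspace $\kappa_2(V)$ is the only copy of $V$ in the
$\so(V)$-module $H^4(X,\Q)$. So $f$ acts on it by a scalar $a$. The scalar is
$\pm1$, as $f$ preserves the lattice $Q^4/{\rm torsion}$. For $x\in\Lambda$ we
have
\[
c_2(u_x)=\frac{x^2}{2}+\frac{\delta x}{2n-2}-\kappa_2(x).
\]
If $a=-1$, then $c_2(u_x)+f(c_2(u_x))=x^2+\delta x/(n-1)$, so $\delta x$ is
divisible by $n-1$. Take $x$ primitive and a $2$-cycle $C\subset S$ with
$\int_Cx=1$. Consider the subschemes consisting of a double point with fixed
support off $C$, a point of $C$, and $n-3$ further fixed points. They form a
cycle $\PP^1\times C$ on which $\delta x$ has degree $-1$. Hence $a=1$.

If $n\geq4$, then $b=1$ as well. Indeed, $v$ is primitive in a unimodular
lattice and $(v,v)>2$, so the reflection in $v$ is not integral. Thus $f$ is
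the identity on $\Sym^2V$ and on $Q^4\otimes\Q$. By (B) it preserves a
complement of $\Sym^2V$ in $H^4(X,\Q)$, and so is the identity on $H^4$.

{\bf Step III:} Being a ring automorphism, $f$ now commutes with cup product
by $H^4$. It is a scalar by Proposition \ref{prop-schur}, and $f(1)=1$.
\EndProof

\section{The relations of degree six for $S^{[3]}$}\label{sec-relations}

From now on $n=3$.

\subsection{Integral relations}

Fix a basis $x_1,\dots,x_{22}$ of $\Lambda$ and set
\[
\M:=\CP^\infty\times BSU\times BU^{22}.
\]
The line bundle $L$ with $c_1(L)=\delta$ and the classes $u_{pt}$ and
$u_{x_i}$ define a map $X\to\M$. We use the same names for the universal
classes on $\M$, where $u_x$ is linear in $x\in\Lambda$. Let $(q^{ij})$ be the
inverse of the Gram matrix of $\Lambda$. Define integral classes on $\M$ by
\[
Q:=\tfrac12\sum q^{ij}x_ix_j,\quad z:=-c_2(u_{pt}),\quad r:=c_3(u_{pt}),\quad
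\omega:=\delta z+3r,
\]
and $s_k(x):=k!\,ch_k(u_x)$. For $x,x'\in\Lambda$, define classes in
$H^6(\M,\Z)$ by
\begin{align*}
\rho_{x,x'}&:=xs_2(x')+x's_2(x)+\delta xx'-(x,x')\omega,\\
\rho_0&:=\delta^3+4\delta Q+36(r-\delta z),\\
\tau_x&:=3c_3(u_x)-(x+\delta)c_2(u_x)+2xz+\tfrac12(x,x)\omega,\\
\sigma_x&:=x(Q+\delta^2-12z)-3\delta c_2(u_x)-3xs_2(x)+\tfrac32(x,x)\omega.
\end{align*}
Newton's identities give
\begin{align}
\sigma_x+\tfrac32\rho_{x,x}&=x(Q+\delta^2-12z)+\tfrac32\delta s_2(x),
\label{eq-sigma}\\
\tau_x+\tfrac12\rho_{x,x}&=s_3(x)+\tfrac12\delta s_2(x)+2xz.\label{eq-tau}
\end{align}

\begin{lem}\label{lem-relations}
The classes $\rho_{x,x'}$, $\rho_0$, $\tau_x$, $\sigma_x$ vanish on $X$.
Furthermore,
\[
c_2(X)=\tfrac13(8Q-\delta^2),\qquad
c_2(\OO^{[3]})=\tfrac13(Q+\delta^2)-3z,\qquad c_3(\OO^{[3]})=0.
\]
\end{lem}

\Proof As $\so(V)$-modules (see \cite{GKLR}),
\begin{equation}\label{eq-modules}
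H^4(X,\Q)=\Sym^2V\oplus V,\qquad H^6(X,\Q)=\Sym^3V\oplus\wedge^2V\oplus\Q.
\end{equation}
The invariants in $H^4$ are spanned by the dual form $q^\vee:=2Q-\delta^2/4$.
The module $H^6$ contains one copy of $V$, one trivial summand, and no copy of
the traceless part of $\Sym^2V$. By (C) there are constants $a_i$ and an
invariant class $\omega'\in H^6$, such that for $y,y'\in V$
\begin{gather}
c_2(X)=a_1q^\vee,\qquad 2\kappa_2(v)=a_2q^\vee,\qquad
6\kappa_3(y)=a_3yq^\vee,\label{eq-constants}\\
2y\kappa_2(y')+2y'\kappa_2(y)=(y,y')\omega'.\label{eq-sym}
\end{gather}
For $x\in\Lambda$, the definition of $\kappa$ gives
\[
2\kappa_2(x)=s_2(x)+\tfrac12\delta x,\qquad
6\kappa_3(x)=s_3(x)+\tfrac34\delta s_2(x)+\tfrac3{16}\delta^2x.
\]
All these classes are defined in families, so we may test the identities on
any $K3$ surface.

Let $C\subset S$ be a smooth rational curve. On the Lagrangian subvariety
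$C^{[3]}=\PP^3$, with hyperplane class $h$, we have
\[
u_x=(x,C)(1-\OO(-1)),\qquad u_{pt}=0,\qquad\OO^{[3]}=1+2\OO(-1).
\]
Hence $\delta=2h$, $Q=-h^2$, and $q^\vee=-3h^2$ there, while $c_2(X)=-4h^2$,
$2\kappa_2(v)=h^2$, and $6\kappa_3(x)=(x,C)h^3/4$. We get
\[
a_1=\tfrac43,\qquad a_2=-\tfrac13,\qquad a_3=-\tfrac1{12}.
\]

The class $1+pt\in v^\perp$ corresponds to $-\delta$, so
$4\kappa(pt)=-\kappa(\delta)-\kappa(v)$. Also
$\kappa(pt)=(-1+z+r/2+\cdots)e^{\delta/4}$. In degree $4$ this gives
\begin{equation}\label{eq-delta}
2\kappa_2(\delta)=\tfrac23Q+\tfrac16\delta^2-8z.
\end{equation}
The formula for $c_2(\OO^{[3]})$ follows, since
$-2\kappa_2(\delta)=2\kappa_2(1+pt)=\frac12\delta^2-2c_2(\OO^{[3]})+2z$. The
class $c_3(\OO^{[3]})$ vanishes, because the bundle has a nowhere vanishing
section. Equation (\ref{eq-sym}) with $y=y'=\delta$ now reads
\begin{equation}\label{eq-omega}
12\omega'=48\delta z-4\delta Q-\delta^3.
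\end{equation}
In degree $6$ we get
$12r+6\delta z-\frac1{16}\delta^3=\frac1{12}\delta q^\vee-6\kappa_3(v)$. By
(\ref{eq-omega}) this says that $4\omega=-\frac12\omega'-6\kappa_3(v)$. So
$\omega$ is invariant.

We show next that $\omega=\omega'$. Let $S$ have a fixed point free involution
$\iota$. Embed $\PP(TS)$ in $X$, by adding the point $\iota(s)$ to a double
point supported at $s$. Then $\alpha^{[3]}$ restricts to
$\alpha(1+\ell)+\iota^*\alpha$, where $\ell$ is the conormal line bundle of
the double point. Set $h:=c_1(\ell)$. On $\PP(TS)$ we find
\[
\delta=-h,\quad c_1(u_x)=2x+\iota^*x,\quad 4\kappa_2(x)=h(2x-\iota^*x),\quad
z=3pt,\quad r=2h\cdot pt.
\]
By (\ref{eq-sym}) with $y=y'=x$, the class $\omega'$ restricts to
$3h\cdot pt\neq0$, and so does $\omega$. The invariants in $H^6$ form a line,
so $\omega=\omega'$.

Now (\ref{eq-sym}) and (\ref{eq-omega}) state that $\rho_{x,x'}$ and $\rho_0$
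vanish. Equation (\ref{eq-sym}) for the pair $x,\delta$, together with
(\ref{eq-delta}), states that the right hand side of (\ref{eq-sigma})
vanishes. Substituting this in the last equation of (\ref{eq-constants}), we
find that the right hand side of (\ref{eq-tau}) vanishes.
\EndProof

Set $\beta_i:=\sigma_{x_i}$ for $1\leq i\leq22$. Let
$\beta_{23},\dots,\beta_{298}$ be the classes $\rho_0$, $\tau_{x_i}$, and
$\rho_{x_i,x_j}$, $i\leq j$, in any order.

\subsection{The relations modulo $2$}

Set $d:=Sq^2+\delta$, an operator on cohomology with $\F_2$ coefficients. It
satisfies $d^2=Sq^3Sq^1$, which vanishes on reductions of integral classes.
Wu's formula $Sq^2c_2=c_3+c_1c_2$ gives, modulo $2$,
\begin{gather*}
\omega=dz,\qquad\rho_0=d(\delta^2),\qquad\rho_{x,x'}=d(xx')+(x,x')\omega,\\
\tau_x=dc_2(u_x)+\tfrac12(x,x)\omega,\qquad
\sigma_x=xQ+x\delta^2+x^3+\delta c_2(u_x)+\tfrac12(x,x)\omega.
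\end{gather*}
Consequently,
\begin{equation}\label{eq-sq}
Sq^2\beta_j=\delta\beta_j\quad(j>22),\qquad
Sq^2\sigma_x=\delta\tau_x+Sq^2(xQ+x\delta^2+x^3).
\end{equation}

\begin{lem}\label{lem-mod2}
Let $x\in\Lambda/2\Lambda$, $a_i\in\F_2$, and $y_j\in H^2(\M,\F_2)$ satisfy
\[
x^4+\delta^2x^2+\sum_{i\leq22}a_iSq^2\beta_i\ =\ \sum_{j\leq298}y_j\beta_j
\]
in $H^8(\M,\F_2)$. Then $x$, all the $a_i$, and all the $y_j$ vanish.
\end{lem}

\Proof The ring $H^*(\M,\F_2)$ is polynomial in the Chern classes. Suppose
that a sum $F=\sum y'_j\beta_j$, with $y'_j\in H^2$, involves only the
variables $\delta$ and $x_i$. The coefficient of $c_3(u_{x_i})$ shows that
$\tau_{x_i}$ does not occur in the sum. The coefficient of $c_2(u_{x_i})$ then
shows that $\sigma_{x_i}$ does not occur. Setting $z=r=0$ we get
\begin{equation}\label{eq-F}
F=y\delta^3+\delta\,d(b_0)+\sum_ix_i\,d(b_i).
\end{equation}
Here $y$ is the multiplier of $\rho_0$, and $b_0,\dots,b_{22}$ are quadratic
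forms in the $x_i$, which record the multipliers of the $\rho_{x_i,x_j}$.

Set $x':=\sum a_ix_i$. By (\ref{eq-sq}) the above applies to
$F=x^4+\delta^2x^2+Sq^2(x'Q+x'\delta^2+x'^3)$. Set $\delta=0$ and regard both
sides of (\ref{eq-F}) as functions on $\F_2^{22}$. As a function, $Sq^2$ of a
homogeneous polynomial is that polynomial times its degree. So the right hand
side is zero, and $x+x'(Q+1)$ vanishes identically. Each of the two level sets
of the non-degenerate quadratic form $Q$ spans $\F_2^{22}$. The set $Q=1$
shows that $x=0$, and then the set $Q=0$ shows that $x'=0$.

It remains to treat (\ref{eq-F}) with $F=0$. The terms divisible by $\delta^2$
give $y=0$ and $b_0=0$. The remaining terms give $\sum x_ib_i=0$ and
$\sum x_iSq^2b_i=0$. Applying $Sq^2$ to the first equation, we get
$\sum x_i^2b_i=0$. The $x_i^2$ form a regular sequence, so
$b_i=\sum_jb_{ij}x_j^2$ with constants $b_{ij}$. Then
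$\sum b_{ij}x_ix_j^2=0$, and all the $b_{ij}$ vanish.
\EndProof

In particular the $\beta_j$ are linearly independent modulo $2$. By (A) and
Lemma \ref{lem-relations}, the map $H^i(\M,\Q)\to H^i(X,\Q)$ is surjective for
$i\leq6$. By (\ref{eq-modules}), both sides have dimension $299$ for $i=4$,
and they have dimensions $2852$ and $2554$ for $i=6$. We conclude:

\begin{cor}\label{cor-presentation}
$H^4(\M,\Z)$ embeds in $H^4(X,\Z)$ with index $3$, and the quotient is
generated by $(Q+\delta^2)/3$. The classes $\beta_1,\dots,\beta_{298}$ form a
basis of the kernel of $H^6(\M,\Q)\to H^6(X,\Q)$.
\end{cor}

\section{Diffeomorphisms via twisted string bordism}\label{sec-bordism}

\subsection{Reduction of Theorem \ref{thm-diffeo} to a bordism statement}

Each $g\in\End(\Lambda)$ defines a self-map of $\M$, up to homotopy, which
pulls $u_x$ back to $u_{gx}$ and fixes $L$ and $u_{pt}$. Set
$\Gamma:=O(\Lambda)$, and let $\Gamma^+$ be its orientation preserving
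subgroup, of index $2$.

Let $P_0$ be the homotopy fibre of $Q+\delta^2:\M\to K(\Z/3,4)$. The map
$X\to\M$ lifts to $P_0$. In degrees $\leq6$, the reduced integral homology of
$K(\Z/3,3)$ is one copy of $\Z/3$ in degree $3$. For $i\leq6$, the Serre
spectral sequence thus identifies $H_i(P_0,\Z)$ with the kernel of the
surjection $H_i(\M,\Z)\to H_{i-4}(\M,\Z/3)$ given by cap product with
$Q+\delta^2$. By (A), Lemma \ref{lem-relations}, and Corollary
\ref{cor-presentation}, the map $H^i(P_0,\Z)\to H^i(X,\Z)$ is bijective for
$i\leq5$ and surjective for $i=6$. Hence $X\to P_0$ is $5$-connected and the
group $\pi:=H_6(P_0)/H_6(X)$ is free. Its dual $\pi^*\subset H^6(P_0,\Z)$
contains the span of the $\beta_j$ with odd index.

Let $P$ be the homotopy fibre of the tautological map $P_0\to K(\pi,6)$. This
is the next stage of the Moore--Postnikov tower of $X\to P_0$, so we get a
$6$-connected map
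\[
\phi:X\to P.
\]
It is surjective on $H_6$, and also injective, since $H_6(X)$ injects in
$H_6(P_0)$.

The group $\Gamma$ fixes $Q+\delta^2$ and permutes the relations of Lemma
\ref{lem-relations}, so it preserves $\pi^*$. Each $g\in\Gamma$ therefore
lifts to a self-map of $P$. The groups $H^3(\cdot,\Z/3)$ and $H^5(\cdot,\Z)$
vanish for both $X$ and $P$. Hence a map from either space to $\M$ has at most
one lift to $P$, up to homotopy. In particular $\Gamma$ acts on $P$ up to
homotopy.

Given a space $Y$ and a class $\lambda\in H^4(Y,\Z)$, let $\widetilde Y$ be
the homotopy fibre product of $\lambda$ and $\frac12p_1:BSpin\to K(\Z,4)$. The
fibre of $\widetilde Y\to Y$ is the $7$-connected space $BString$. Let
$\Omega_*(Y;\lambda)$ be the bordism of manifolds with a normal
$\widetilde Y$-structure. On $P_0$, and on spaces over it, we take
\[
\lambda:=\tfrac13(8Q-\delta^2).
\]
This class is integral and $\Gamma$-invariant, and it reduces to $\delta^2$
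modulo $2$. Since $H^3(P,\Z)=0$, the group $\Gamma$ acts on the finitely
generated group $\Omega_{12}(P;\lambda)$.

The class $\frac12p_1$ of the stable normal bundle of $X$ is
$c_2(X)=\phi^*\lambda$. As $H^3(X,\Z)=0$, the map $\phi$ and the complex
orientation determine a unique normal $\widetilde P$-structure on $X$, and so
a class $[X,\phi]\in\Omega_{12}(P;\lambda)$.

Every $g\in\Gamma^+$ is a monodromy operator of $S$ \cite{Bo}. The relative
Douady space yields an orientation preserving diffeomorphism $f$ of $X$, with
$f^*u_x=u_{gx}$, which fixes $L$ and $u_{pt}$. Then $\phi f\simeq g\phi$, by
the uniqueness of lifts. Thus $\Gamma^+$ fixes $[X,\phi]$. It follows that the
class
\[
o:=[X,\phi]-g_*[X,\phi],\qquad g\in\Gamma\setminus\Gamma^+,
\]
is independent of $g$, and that $g_*o=-o$ for every such $g$.

\begin{prop}\label{prop-vanishing}
$o=0$.
\end{prop}

The proof occupies the rest of the paper. We first deduce Theorem
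\ref{thm-diffeo}, using the case of dimension $12$ of a theorem of Nagy.

\begin{thm}[\cite{Nag}, Theorem 1.2]\label{thm-nagy}
Let $B$ be a simply connected space with a stable vector bundle, such that
$H_6(B,\Z)$ is free. Let $M_0\to B$ and $M_1\to B$ be $6$-connected normal
maps from closed oriented $12$-manifolds, which are normally bordant. Assume
that some isometry $H_6(M_0,\Z)\to H_6(M_1,\Z)$ commutes with the maps to
$H_6(B,\Z)$. Then the normal bordism can be chosen to be an $h$-cobordism.
\end{thm}

\noindent{\bf Proof of Theorem \ref{thm-diffeo}:}
Take $g=-1\in\Gamma\setminus\Gamma^+$ and $B=\widetilde P$. The maps $\phi$
and $g\phi$ are normally bordant, by Proposition \ref{prop-vanishing}. Both
are isomorphisms on $H_6$ and on $H^6$, and they send the fundamental class to
the same element of $H_{12}(P)$. Hence $\phi_*^{-1}g_*\phi_*$ is an isometry
of $H_6(X,\Z)$. Theorem \ref{thm-nagy} and the $h$-cobordism theorem provide a
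diffeomorphism $f$ of $X$ with $\phi f\simeq g\phi$. It acts as $-1$ on
$\Lambda$ and fixes $\delta$, so $f^*\notin Mon(X)$. By Theorem
\ref{thm-ring}, $f^*$ and $Mon(X)$ generate $\Aut H^*(X,\Z)$. The statement
about isometries follows from (E).
\EndProof

\subsection{Eight reflections}

We need one more space. Let $A\subset H^6(\M,\Z)$ be the group with basis
$\beta_{23},\dots,\beta_{298}$. The right hand side of (\ref{eq-tau}) is
linear in $x$, so
\[
\tau_{x+x'}=\tau_x+\tau_{x'}-\rho_{x,x'}.
\]
Thus $A$ is the sum of $\Z\rho_0$ and the target of the universal quadratic
map $x\mapsto\tau_x$ on $\Lambda$. Here a map is called quadratic if its
deviation from additivity is bilinear. We let the whole monoid $\End(\Lambda)$
act on $A$, by $\tau_x\mapsto\tau_{gx}$ and $\rho_0\mapsto\rho_0$. This
extends the action of $\Gamma$.

Set $u_Q:=\frac12\sum q^{ij}u_{x_i}u_{x_j}$, an integral $\Gamma$-invariant
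class. Define a $\Gamma$-equivariant homomorphism $e:A\to K(\M)$ by
\begin{align*}
e(\tau_x)&:=u_xu_{pt}-\wedge^2u_x-u_x+\tfrac12(x,x)(4-L)u_{pt},\\
e(\rho_0)&:=L+L^{-1}-2+2(L-1)u_Q+36(2-L)u_{pt}.
\end{align*}
Its values have rank zero and $c_1=0$, and
\begin{equation}\label{eq-e}
\beta=c_3(e(\beta))-\delta c_2(e(\beta)),\qquad\beta\in A.
\end{equation}
Indeed, on such classes $c_3-\delta c_2$ is the additive function
$2ch_3+\delta\,ch_2$. It takes the value $2xz$ on $u_xu_{pt}$, the value
$\omega$ on $(4-L)u_{pt}$, and the value $r-\delta z$ on $(2-L)u_{pt}$. On
$-\wedge^2u_x-u_x=\frac12(\psi^2u_x-2u_x-u_x^2)$ it takes the value
$s_3(x)+\frac12\delta s_2(x)-\frac12\rho_{x,x}$. Now use (\ref{eq-tau}).

Let $\N:=\CP^\infty\times BSU^{276}$ classify a line bundle $L$ together with
a homomorphism $e$ from $A$ to stable $SU$-bundles. We get a map $\M\to\N$. We
use (\ref{eq-e}) to define the classes $\beta\in A$ on $\N$. Modulo $2$,
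\begin{equation}\label{eq-exact}
\beta=d\,c_2(e(\beta)).
\end{equation}
Let $N$ be the homotopy fibre of the resulting map $\N\to K(A^*,6)$. The
$\beta_j$ are part of a basis of $H^6(\N,\Z)$, so $H^5(N,\Z)=0$. As before, it
follows that $\End(\Lambda)$ acts on $N$ up to homotopy, and that $P\to\N$
lifts to a $\Gamma$-equivariant map $P\to N$.

\begin{lem}\label{lem-nilpotent}
Let $p$ be a prime and $g_1,\dots,g_8\in\End(\Lambda)$. Assume that, in some
basis of $\Lambda/p\Lambda$, each $g_i$ multiplies the $i$-th vector by a
scalar and fixes the others. Let $Y$ be $\M$ or $N$; if the $g_i$ are
isometries, we allow also $Y=P$. Then $\Theta:=\prod_i(1-g_i)$ is nilpotent on
$H_j(Y,\F_p)$ for $j\leq12$.
\end{lem}

\Proof Say that a representation has {\em weight} $\leq m$, if its composition
factors occur in the tensor powers $(\Lambda/p\Lambda)^{\otimes l}$,
$l\leq m$. For $l\leq7$, each basis tensor is fixed by some $g_i$, and is thus
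killed by $\Theta$. So $\Theta$ is nilpotent in weight $\leq7$.

By the Serre spectral sequence, it suffices to bound the weights of the
generators of the cohomology rings of the base and the fibres.
\begin{itemize}
\item For $\M$ they have degree $\geq2$ and weight $\leq1$.
\item For $\N$ and $K(A^*,5)$ they have degree $\geq4$ and weight $\leq2$,
apart from the invariant class $\delta$.
\item For $K(\Z/3,3)$ they have weight $0$.
\item For $K(\pi,5)$ they form copies of $\pi^*/p\pi^*$ in degrees $\geq5$.
These have weight $\leq3$, since $\pi^*$ is a lattice in a subrepresentation
of $H^6(\M,\Q)$.
\end{itemize}
A monomial of degree $\leq12$ contains at most two generators of the last
kind, and so has weight $\leq7$.
\EndProof

By the Atiyah--Hirzebruch spectral sequence, the powers of $\Theta$ then tend
$p$-adically to zero on each of the connective homology theories of $Y$ used
below, in degree $12$. An element on which $\Theta$ acts by a $p$-adic unit
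therefore vanishes after localization at $p$.

Let $p$ be an odd prime. The lattice with basis $h_1,\dots,h_8$, with
$(h_i,h_i)=2$ and $(h_i,h_j)=p$ for $i\neq j$, is even of signature $(1,7)$.
So it embeds primitively in $\Lambda$ \cite{Ni}. The reflections $R_i$ in the
$h_i$ belong to $\Gamma\setminus\Gamma^+$.

\begin{lem}\label{lem-odd}
The order of $o$ is a power of $2$.
\end{lem}

\Proof The $h_i$ are pairwise orthogonal modulo $p$, so Lemma
\ref{lem-nilpotent} applies to $g_i=R_i$. We have $\Theta o=2^8o$. Hence $o$
vanishes at every odd prime $p$.
\EndProof

From now on all groups and spectra are localized at $2$.

\begin{lem}\label{lem-images}
The images of $o$ in $\Omega^{Spin}_{12}(N)$ and in
$\Omega_{12}(P_0;\lambda)$ vanish.
\end{lem}

\Proof Choose $h_1,\dots,h_8$ as above, for any odd prime. As $\Lambda$ is
unimodular, there are $y_i\in\Lambda$ with $(y_i,h_i)=1$ and $(y_i,h_j)=0$ for
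$j\neq i$. The projections $g_i(x):=x-(x,h_i)y_i$ satisfy the hypothesis of
Lemma \ref{lem-nilpotent} at the prime $2$, and $R_ig_i=g_i$ on $\Lambda$. The
action on spaces reverses composition, so $g_i\circ R_i\simeq g_i$ as
self-maps of $N$. Computing $o$ with $g=R_i$, we see that $g_i$ kills the
image $\bar o$ of $o$ in $\Omega^{Spin}_{12}(N)$. This holds for every $i$, so
$\Theta\bar o=\bar o$ and $\bar o=0$.

The same argument applies to $P_0$, once we remove the class $Q$ from the
twist. The map $P_0\to\M$ is a $2$-local equivalence, and
$\lambda=\frac12p_1(\xi)$ for the $2$-local virtual bundle
\[
\xi:=\xi'+8\xi'',\qquad\xi':=\tfrac13(2-L-L^{-1}),\qquad\xi'':=\tfrac13u_Q.
\]
Thus $\Omega_{12}(P_0;\lambda)=\pi_{12}(\M^\xi\wedge MString)$, where $\M^\xi$
is the Thom spectrum. The groups $\pi_iMString$, $0\leq i\leq12$, are the
localizations of
\[
\Z,\ \Z/2,\ \Z/2,\ \Z/8,\ 0,\ 0,\ \Z/2,\ 0,\ \Z\oplus\Z/2,\ (\Z/2)^2,\ \Z/2,\
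0,\ \Z,
\]
and multiplication by $\eta$ maps $\pi_9$ onto $\pi_{10}$ \cite{Gi}.

Let $R$ be the Postnikov truncation of $MString$ in degrees $\leq8$. Eight
times the universal bundle over $BSU$ has an $R$-Thom class. Indeed, the only
non-zero obstruction group $H^{i+1}(BSU,\pi_iR)$ is the one with $i=3$. That
obstruction is detected on $S^4$, where it is additive in the bundle, with
values in $\Z/8$. Pulling this Thom class back by the invariant class $\xi''$,
we get a $\Gamma$-equivariant homomorphism
\[
\Omega_{12}(P_0;\lambda)\longrightarrow R_{12}(\M^\xi)\cong R_{12}(\M^{\xi'}).
\]
The monoid $\End(\Lambda)$ acts on the target, since it fixes $L$. By the
argument of the first paragraph, $o$ maps to zero there.

The kernel is the image of $\pi_{12}(\M^\xi\wedge\tau_{\geq9}MString)$. Only
$H_2(\M,\pi_{10})$ and $H_0(\M,\pi_{12})$ contribute to this group. The first
is killed by the differential from $H_4(\M,\pi_9)$, because $Sq^2$ is
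injective on $H^2(\M,\F_2)$. So the kernel is the image of $\pi_{12}MString$.
That image is torsion free, as Pontryagin numbers detect it. Now use Lemma
\ref{lem-odd}.
\EndProof

\subsection{Imposing one relation}

\begin{lem}\label{lem-one}
Let $M$ be a simply connected space of finite type, $\lambda\in H^4(M,\Z)$,
and $\beta\in H^6(M,\Z)$. Let $M'\to M$ be the homotopy fibre of $\beta$, and
$U\in H^6(M,M')$ the canonical lift of $\beta$. Assume that for every non-zero
$y\in H^2(M,\F_2)$ the class
\[
y\beta+y^4+\lambda y^2\ \in\ H^8(M,\F_2)
\]
is non-zero on $H_8(M,\Z)$. Then the homomorphism
\[
\Omega_{13}(M,M';\lambda)\to H_7(M,\Z),\qquad[W]\mapsto U\cap[W],
\]
is injective.
\end{lem}

\Proof Let $T$ be the Thom spectrum of $\widetilde M$, and $C$ the relative
Thom spectrum of $(\widetilde M,\widetilde M')$. The class $U$ defines a map
$C\to E:=T\wedge\Sigma^6H\Z$, which induces the given homomorphism on
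$\pi_{13}$. Let $G$ be its cofibre. We must show that $\pi_{14}E\to\pi_{14}G$
is surjective.

The map $C\to E$ is defined fibrewise over $\widetilde M$. On each fibre it is
the natural map $\Sigma^\infty\Sigma K(\Z,5)\to\Sigma^6H\Z$, with cofibre
$G_0$. We get a spectral sequence
\[
H_i(\widetilde M,\pi_jG_0)\ \Longrightarrow\ \pi_{i+j}G.
\]
In degrees $\leq14$, the spectrum $G_0$ agrees with
$\Sigma^2D_2(\Sigma^5H\Z)$, where $D_2$ is the quadratic construction
\cite{Mi}. Compare this with $D_2S^5=\Sigma^5\mathbb{RP}^\infty_5$, whose
first homotopy groups are $\pi_{10}=\Z/2$, $\pi_{11}=\Z/2$, generated by
$\eta$ on the bottom cell, and $\pi_{12}=\Z/8$ \cite{Pa}. We have
$\Sigma^5H\Z=S^5\cup_\eta e^7\cup_2e^8\cup\cdots$. So the pair
$(D_2\Sigma^5H\Z,D_2S^5)$ is $11$-connected, and its $\pi_{12}=\Z/2$ maps
isomorphically onto $\pi_{11}D_2S^5$. It follows that $G_0$ is $11$-connected,
$\pi_{12}G_0=\Z/2$, and $\pi_{14}G_0$ is cyclic. Hence $\pi_{14}G$ is
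generated by $b+1$ elements, where $b:=\dim H^2(M,\F_2)$.

Let $t\in H^0(T,\F_2)$ be the Thom class and $\iota$ the fundamental class of
$\Sigma^6H\Z$. Consider the following $b+1$ classes in $H^{14}(E,\F_2)$, where
$y$ runs over a basis of $H^2(M,\F_2)$:
\[
ty\otimes Sq^6\iota+ty\beta\otimes\iota,\qquad t\otimes Sq^8\iota.
\]
They vanish on $C$, since $Sq^6U=U^2=\beta U$ and $Sq^8U=0$. So they lift to
$G$, and define a homomorphism $\pi_{14}G\to\F_2^{b+1}$.

On $\pi_{14}E=H_8(T,\Z)$, a class $a\otimes Sq^i\iota$ evaluates as
$\chi(Sq^i)a$, where $\chi$ is the antipode of the Steenrod algebra. Now
$\chi(Sq^6)=Sq^4Sq^2$, the bundle is spin, and its class $w_4$ is the
reduction of $\lambda$. Hence
\[
\chi(Sq^6)(ty)=t(y^4+\lambda y^2).
\]
The first $b$ classes thus give linearly independent functionals, by
hypothesis and the surjectivity of $H_8(\widetilde M)\to H_8(M)$. They vanish
on the homology of the fibre $BString$. The last class restricts to the fibre
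as $w_8$, which is non-zero on $\pi_8BString$.

So the composition $\pi_{14}E\to\pi_{14}G\to\F_2^{b+1}$ is surjective. It
follows that $\pi_{14}G\otimes\F_2=\F_2^{b+1}$, and Nakayama's Lemma completes
the proof.
\EndProof

\subsection{Proof of Proposition \ref{prop-vanishing}}

For $0\leq k\leq298$, let $P_k$ be the homotopy fibre of
$(\beta_1,\dots,\beta_k):P_0\to K(\Z^k,6)$. The map $P\to P_{298}$ is a
$2$-local equivalence. Let $o_k$ be the image of $o$ in
$\Omega_{12}(P_k;\lambda)$. By Lemma \ref{lem-odd} it suffices to prove that
$o_{298}=0$. We know that $o_0=0$, by Lemma \ref{lem-images}, and we proceed
by induction.

{\bf Step I:} {\em The group $H_7(P_k,\Z)$.} Let $U_j\in H^6(P_0,P_k)$,
$j\leq k$, be the canonical lift of $\beta_j$. By the relative Serre spectral
sequence, $H^8(P_0,P_k;\F_2)$ has a basis consisting of the $Sq^2U_j$ and the
$yU_j$, where $y$ runs over a basis of $H^2$. There is also an exact sequence
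\[
0\to(\Z/2)^k\to H_8(P_0,P_k;\Z)\to H_2(P_0,\Z)^k\to0,
\]
whose last map is cap product with the $U_j$. The classes $y\beta_j$ are
independent modulo $2$, by Lemma \ref{lem-mod2}, so $H_8(P_0)$ surjects onto
$H_2(P_0)^k$. Hence the image of $H_8(P_0)$ in $H_8(P_0,P_k)$ is a direct
summand, and the quotient $H_7(P_k,\Z)$ is killed by $2$.

The group $H^7(P_k,\F_2)$ is the kernel of
$H^8(P_0,P_k;\F_2)\to H^8(P_0,\F_2)$. By (\ref{eq-sq}) and Lemma
\ref{lem-mod2}, it is spanned by the classes $\theta_j$, $22<j\leq k$, with
coboundary $dU_j$. We conclude that an element of $H_7(P_k,\Z)$ vanishes, if
it pairs to zero with all the $\theta_j$.

{\bf Step II:} {\em Lemma \ref{lem-one} applies to $M=P_k$ and
$\beta=\beta_{k+1}$.} Write $y=x+a\delta$, with $x\in\Lambda/2\Lambda$ and
$a\in\F_2$. The class in that Lemma is the pullback from $P_0$ of
\[
F:=y\beta_{k+1}+x^4+\delta^2x^2.
\]
Suppose that $F$ vanishes on $H_8(P_k,\Z)$. As a functional on $H_8(P_0)$, it
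then factors through the direct summand of Step I. So $F$ comes from
$H^8(P_0,P_k;\F_2)$. That is, it is a combination of classes $Sq^2\beta_j$ and
$y'\beta_j$ with $j\leq k$. Equation (\ref{eq-sq}) and Lemma \ref{lem-mod2}
imply that $y=0$.

{\bf Step III:} {\em The induction step.} Assume that $o_k=0$. Then $o_{k+1}$
is the boundary of a class $[W]\in\Omega_{13}(P_k,P_{k+1};\lambda)$. By Steps
I and II, it suffices to prove that
\begin{equation}\label{eq-numbers}
\int_W\theta_jU_{k+1}=0\qquad(22<j\leq k).
\end{equation}
There is nothing to prove for $k\leq22$, so let $k>22$.

Let $N_k$ be the homotopy fibre of $(\beta_{23},\dots,\beta_k)$ on $\N$. We
have a map of pairs $(P_k,P_{k+1})\to(N_k,N_{k+1})$. The classes $U_{k+1}$ and
$\theta_j$ are pulled back from classes defined in the same way on the target.
This uses the vanishing of $d\beta_j$ on $\N$, which follows from
(\ref{eq-exact}).

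The image of $o_{k+1}$ in $\Omega^{Spin}_{12}(N_{k+1})$ vanishes, by Lemma
\ref{lem-images}. So the image of $[W]$ in $\Omega^{Spin}_{13}(N_k,N_{k+1})$
is represented by a {\em closed} spin manifold $W'\to N_k$. The number in
(\ref{eq-numbers}) is then equal to $\int_{W'}\theta_j\beta_{k+1}$.

The coboundary of $d\theta_j$ is $d^2U_j=0$, and $H^9(\N,\F_2)=0$. Hence
$d\theta_j=0$ on $N_k$. Set $c:=c_2(e(\beta_{k+1}))$. The Cartan formula and
(\ref{eq-exact}) give
\[
Sq^2(\theta_jc)=(d\theta_j)c+\theta_j\,dc=\theta_j\beta_{k+1}.
\]
On a closed spin manifold, $Sq^2$ into the top degree is zero. This proves
(\ref{eq-numbers}), and completes the proofs of Proposition
\ref{prop-vanishing} and Theorem \ref{thm-diffeo}.
\EndProof

\end{document}
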